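# The finest clustering of a local convergent sequence of structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nešetřil and Ossona de Mendez proved that every local convergent sequence of finite structures splits into countably many globular clusters and one residual cluster. We decompose the residual cluster, under the same hypothesis and without passing to a subsequence. After deletion of a negligible set, it falls into non-adjacent pieces, indexed in the limit by a measure space. Almost every sequence of pieces converges to an irreducible limit, and every measurable set of indices gives a universal cluster. The measure space and the irreducible limits depend only on the limit of the sequence. For every limit, we construct a sequence whose residual cluster contains no other universal clusters. The clustering can be chosen to preserve full first-order convergence.

We also show that each individual sequence has a clustering that captures all its universal clusters. Finally, we give a necessary and sufficient condition, strictly weaker than local-global convergence, for a clustering into expanding clusters and a nebula.

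## 1. Introduction

### 1.1 Definitions

We follow [NO17]. A *structure* is a finite relational structure with a probability measure on its domain; zero weights are allowed. Signatures are countable, with finitely many non-unary symbols, so that $\operatorname{dist}(x,y)\le d$ in the Gaifman graph is first-order. We write $N^d(X)$ for the closed $d$-neighbourhood of $X$, and $\partial X=N^1(X)\setminus X$. The induced substructure $A[X]$ carries the renormalized measure.

A formula is *$r$-local* if its truth depends only on the $r$-neighbourhood of its free variables. It is *strongly $r$-local* if it also forces them to be at mutual distance at most $r$. The *Stone pairing* $\langle\varphi,A\rangle$ is the probability that independent random elements satisfy $\varphi$. A sequence $\mathsf A=(A_n,\nu_n)$ is *local convergent* if the pairings of all local formulas converge, and its *limit* is the vector of limiting values. It is *FO-convergent* if the pairings of all first-order formulas converge.

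Operations on sequences $X=(X_n)$ of sets $X_n\subseteq A_n$ are termwise. The *mass* of $X$ is $\nu(X)=\lim\nu_n(X_n)$, when this exists. We call $X$ *negligible* if $\nu(N^d(X))=0$ for all $d$, and write $X\approx Y$ if $X\triangle Y$ is negligible.

A *cluster* is a sequence $X$ with negligible boundary such that marking $X$ by a new unary relation preserves local convergence. A cluster $X$ is:

- *universal* if it is a cluster of every local convergent conservative lift of $\mathsf A$, that is, of every local convergent expansion with the same Gaifman graphs;
- *globular* if $\nu(X)>0$ and, for each $\varepsilon>0$, there is $d$ such that for large $n$ some ball of radius $d$ covers $X_n$ up to measure $\varepsilon$;
- *residual* if $\max_{v\in X_n}\nu_n(N^d(v))\to0$ for all $d$;
- *atomic* if $\nu(X)>0$ and every cluster inside $X$ is negligible or equivalent to $X$;
- *expanding* (or strongly atomic) if it is atomic in every subsequence;
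- a *nebula* if it contains no atomic cluster in any subsequence.

Clusters $X,Y$ *interweave* if every sequence $W$ with $W_n\in\{X_n,Y_n\}$ is a cluster. A *clustering* is a local convergent marking of countably many disjoint, pairwise non-adjacent clusters whose masses sum to $1$ and whose union has negligible complement.

### 1.2 Previous results

**Theorem 0** ([NO17, Theorem 1]). *Every local convergent sequence has a clustering into globular clusters $G^a$ and one residual cluster $R$. The interweaving classes of the $G^a$ are finite, and their unions $U_1,U_2,\dots$ are universal.*

This leaves $R$ undivided. For bounded-degree graphs of growing order with uniform measure, $R$ is the whole sequence. Two refinements are known under additional hypotheses.

- For bounded-degree graphs with uniform measure, Elek and Lippner [EL] realize any finite Borel partition of the ergodic components of the limit by deleting $o(|A_n|)$ edges. Angel and Szegedy independently obtained a related homogeneous decomposition; see [Lo].
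- The conclusion of [NO17] proposes to find non-globular expanding clusters under a stronger notion of convergence. This is pursued in [NO19, §4] for *local-global* convergent sequences. In these, every convergent lift of a subsequence by finitely many unary relations extends to a convergent lift of the whole sequence.

### 1.3 New results

Let $Z=\{0,1\}^{\mathbb N}$. Write $[u]$ for the cylinder of a finite word $u$, and $z|k$ for the first $k$ digits of $z$.

A **continuous clustering** of $R$ consists of integers $k(n)\to\infty$, *pieces* $P_n^u\subseteq R_n$ for $u\in\{0,1\}^{k(n)}$, a finite Borel measure $m$ on $Z$, and limits $L_z$ for $m$-almost all $z$, subject to three conditions.

**(C1)** The pieces of $A_n$ are disjoint and pairwise non-adjacent, and they cover $R$ up to a negligible sequence.

**(C2)** For each word $u$, the union $R^u$ of the pieces whose label begins with $u$ is a universal cluster of mass $m([u])$. The map $[u]\mapsto R^u$ extends to a mass-preserving Boolean homomorphism $B\mapsto R(B)$ from the Borel subsets of $Z$ to the universal clusters inside $R$, modulo $\approx$.

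**(C3)** For $m$-almost every $z$, the sequence $A_n[P_n^{z|k(n)}]$ is local convergent with limit $L_z$.

It is **complete** if every universal cluster of $\mathsf A$ is equivalent to $R(B)\cup\bigcup_{i\in J}U_i$ for some $B$ and $J$.

Call a limit **irreducible** if it is the limit of a sequence in which every cluster of positive mass induces a sequence with that same limit.

**Theorem A.** *For every limit $L$ there are a measure $m$ on $Z$ and pairwise distinct irreducible limits $L_z$ with the following properties.*

1. *Every sequence with limit $L$ has a clustering as in Theorem 0, together with a continuous clustering of $R$ with data $m,(L_z)$. Marking all the $G^a$, $R$ and $R^u$ preserves local convergence.*
2. *If the sequence is FO-convergent, these sets can be chosen so that the marked sequence is FO-convergent.*
3. *For some sequence with limit $L$, this continuous clustering is complete. In that sequence every cluster $X\subseteq R$, universal or not, is a mixture of the $L_z$: there is $f:Z\to[0,1]$ with $\nu(X\cap\varphi(\mathsf A))=\int f(z)\langle\varphi,L_z\rangle\,dm(z)$ for all local $\varphi(x)$.*

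Thus, for every $L$, this is the finest decomposition into universal clusters that is shared by all sequences with limit $L$. The sequence in part 3 uses non-uniform measures, as [NO17] allows.

A particular sequence may have more universal clusters. These can all be captured too, with data depending on the sequence.

**Theorem B.** *Every local convergent sequence has a complete continuous clustering of its residual cluster.*

To state the last result, enumerate the strongly local formulas with at least one free variable as $\varphi_1,\varphi_2,\dots$, where $\varphi_1$ is $x_1=x_1$. The *statistic* $s(X)\in[0,1]^{\mathbb N}$ of a set $X\subseteq A$ is given by
$$s_j(X)=\Pr[\,A\models\varphi_j(x_1,\dots,x_p)\text{ and }x_1\in X\,].$$
For a partition $\mathcal P$ of $A$, let $\Gamma_d(\mathcal P)$ be the set of elements whose $d$-ball meets at least two parts. For a monomial $F=s_{j_1}\cdots s_{j_\ell}$ with $\ell\ge2$, put
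$$F(\mathcal P)=\sum_{P\in\mathcal P}F(s(P)),\qquad e_d^F(A)=\min\{F(\mathcal P):\nu(\Gamma_d(\mathcal P))\le1/d\},$$
$$e_-^F=\sup_d\liminf_n e_d^F(A_n),\qquad e_+^F=\sup_d\limsup_n e_d^F(A_n).$$

**Theorem C.** *A local convergent sequence has a clustering into expanding clusters and one nebula if and only if $e^F_-=e^F_+$ for all such $F$. This condition is strictly weaker than local-global convergence.*

The condition can fail. In [NO17, Example 2], three equal expanders alternate with two expanders of masses $1/3$ and $2/3$. For $F=s_1^2$ the two values are $1/3$ and $5/9$.

### 1.4 Why unbounded degrees are different

**Example.** Let $A_n$ consist of $n$ stars, each with $n$ red and $n$ blue leaves. Let $A'_n$ consist of $n$ stars with $n^2$ red and $n$ blue leaves, and $n$ stars with the colours reversed. Use uniform measures. A first-order formula counts leaves only up to a threshold, so the two sequences have the same limit.

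Up to a negligible sequence, clusters are unions of stars. So all clusters of positive mass in $\mathsf A$ have the same limit, which is therefore irreducible. But in $\mathsf A'$ the mostly red stars form a cluster with a different limit. This cluster is universal, by Lemma 2(b) below.

Thus irreducible limits need not be extreme points, and the density of a cluster need not be invariant under moving the root. The invariant-measure theory used in [EL] is not available. We replace it by a compactness argument in the space of types, and by a construction of finite structures from a Markov chain on that space.

Approximating invariant sets by clopen sets is an idea from [EL]. Random rooting comes from [CK] and [NO17]. Lemmas 8 and 9 are versions, for our relation, of results of Louveau and Mokobodzki and of Kechris on analytic equivalence relations; see [LM]. We include proofs.

Apart from standard measure theory and the max-flow min-cut theorem, we use only the following fact.

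**Fact** ([NO17, Corollary 1]). *The Stone pairing of each local formula is a fixed polynomial in the Stone pairings of finitely many strongly local formulas.*

## 2. Cuts and universal clusters

Throughout, $\mathsf A$ is local convergent, and finitely many initial terms are ignored.

Write $\Gamma_d(X)$ for $\Gamma_d(\{X,A\setminus X\})$. Since $\Gamma_d(X)\subseteq N^d(\partial X)\subseteq\Gamma_{d+1}(X)$, a sequence $X$ has negligible boundary if and only if $\nu(\Gamma_d(X))=0$ for all $d$. Call such a sequence a *cut*. Cuts form a Boolean algebra containing the negligible sequences. Since $N^d(X)\subseteq X\cup\Gamma_d(X)$, two cuts are equivalent exactly when their symmetric difference has mass $0$.

A ball of radius $d$ that meets both $X_n$ and its complement lies in $\Gamma_{2d}(X_n)$. Hence, for a cut $X$ and fixed $d$ and $\varepsilon>0$,

$$\text{for large }n,\ X_n\text{ splits no ball of radius }d\text{ and measure}\ge\varepsilon.\tag{1}$$

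In particular, every globular cluster $G$ satisfies

$$\min\{\nu_n(G_n\cap X_n),\,\nu_n(G_n\setminus X_n)\}\to0\quad\text{for every cut }X.\tag{2}$$

The statistic is additive, with $0\le s_j\le s_1=\nu$. We use the norm $\|t\|=\sum_j2^{-j}|t_j|$, and write $s(X)=\lim s(X_n)$ when this exists.

**Lemma 1.** *A cut $X$ is a cluster if and only if $s(X)$ exists. Two clusters interweave if and only if their statistics agree. If $X$ is a cluster of positive mass and $\varphi_j$ has $p$ variables, then $\langle\varphi_j,A_n[X_n]\rangle\to s_j(X)/\nu(X)^p$. Marking countably many cuts preserves local convergence if and only if all their finite Boolean combinations are clusters.*

*Proof.* Let $\psi$ be strongly $r$-local in the marked signature. Let $Y$ range over the cells of the partition generated by the marks occurring in $\psi$. Outside a set of $x_1$ of measure $o(1)$, these marks are constant on $N^{2r}(x_1)$. Substituting their truth values shows that the pairing of $\psi$ is $\sum_Ys_{j(Y)}(Y_n)+o(1)$ for suitable indices $j(Y)$. Conversely, each $s_j(Y_n)$ is a Stone pairing of the marked structure.

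With the Fact, this proves the first and last assertions, and the second follows from the first. The third holds because $N^{2r}(x_1)\subseteq X_n$ for all $x_1\in X_n\setminus\Gamma_{2r}(X_n)$. ∎

**Diagonalization.** Suppose that at each *stage* $k$ we have a local convergent (or FO-convergent) lift $\mathsf A^{(k)}$ of $\mathsf A$. All stages share one countable signature, and unused marks are empty. By compactness, the limits of the stages converge along a subsequence of $k$. If $k(n)\to\infty$ slowly enough within this subsequence, then $(A_n^{(k(n))})$ converges, in the same sense, to the limit of these limits.

On the terms with $k(n)=k$, we may also impose any condition that holds at stage $k$ for all large $n$. The measures of $X$, $N^d(X)$ and $\Gamma_d(X)$, for marked $X$, are Stone pairings, so they pass to the diagonal.

Let $\mathcal U$ be the set of universal clusters modulo $\approx$. Call a sequence of sets *robust* if its statistic converges in every local convergent conservative lift, for the signature of that lift. If $X$ is universal and $\varphi(x)$ is local, then $X\cap\varphi(\mathsf A)$ is robust.

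**Lemma 2.**

*(a) Boolean combinations of a universal cluster and a cluster are clusters. The set $\mathcal U$ is a Boolean algebra, with metric $\nu(X\triangle Y)$.*

*(b) A cut $X$ is universal if, for each $\varepsilon>0$, some robust $W$ has $\limsup\nu_n(X_n\triangle W_n)<\varepsilon$.*

*(c) If $X$ is universal and $Y$ is a cluster with $s(Y)=s(X)$, then $Y\approx X$.*

*(d) The metric space $\mathcal U$ is complete and separable.*

*Proof.* (a) Let $X$ be universal and let $Y$ be a cluster of a convergent conservative lift. Marking $Y$ and then $X$ preserves convergence. Apply Lemma 1.

(b) In any lift, $\|s(X_n)-s(W_n)\|\le\nu_n(X_n\triangle W_n)$. So $s(X_n)$ is Cauchy.

(c) Let $W_n=X_n$ for even $n$ and $W_n=Y_n$ for odd $n$. This is a cluster, so $\nu_n(X_n\triangle W_n)$ converges by (a), necessarily to $0$. Now exchange the parities.

(d) Let $(X^k)$ be Cauchy. At stage $k$, mark all the $X^j$, and mark $X^k$ once more by an extra symbol. On the diagonal, this symbol defines a cut $X$ with $\nu(X\triangle X^j)=\lim_k\nu(X^k\triangle X^j)$. By (b), $X$ is universal, and it is the limit of the $X^j$.

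For separability it suffices to show that $s(X^k)\to s(X)$ implies $X^k\to X$ in $\mathcal U$, because $s(\mathcal U)\subseteq[0,1]^{\mathbb N}$ is separable. Otherwise we may assume $\nu(X^k\triangle X)\ge\varepsilon$ for all $k$. Diagonalization then gives a cluster $Y$ with $s(Y)=s(X)$ and $\nu(Y\triangle X)\ge\varepsilon$, contradicting (c). ∎

A *fragmentation* is a sequence of partitions $\mathcal P_n$ of $A_n$ with $\nu_n(\Gamma_d(\mathcal P_n))\to0$ for all $d$. Any sequence of unions of its parts is a cut.

**Lemma 3.** *Let $Y$ be a cluster and $\mathcal P$ a fragmentation with $\max_{P\in\mathcal P_n}\nu_n(Y_n\cap P)\to0$. For each $t\in[0,1]$ there is a cluster $Y'\subseteq Y$ with $s(Y')=t\,s(Y)$. In particular, $Y$ is a nebula.*

*Proof.* Keep each set $Y_n\cap P$ independently with probability $t$. Each $s_j(Y'_n)$ has mean $ts_j(Y_n)$ and variance at most $\sum_P\nu_n(Y_n\cap P)^2\to0$. Choose an outcome for which $\|s(Y'_n)-ts(Y_n)\|$ is at most its expectation. The same argument halves any cluster of a subsequence inside $Y$. ∎

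## 3. The globular part

We first reprove Theorem 0 in a way that preserves FO-convergence.

**Lemma 4.** *The sequence $\mathsf A$ has a clustering into globular clusters $G^a$ and a residual cluster $R$. If $\mathsf A$ is FO-convergent, the clustering can be chosen FO-convergent.*

*Proof.* Let $\Phi$ be the set of local formulas, or of all formulas in the FO case. Take independent $\nu_n$-random roots $w_1,w_2,\dots$. For $\varphi(\bar y,\bar x)\in\Phi$, put $\xi_\varphi=\Pr_{\bar x}[\varphi(\bar w,\bar x)]$. The mixed moments of the $\xi_\varphi$ are Stone pairings of conjunctions of formulas in $\Phi$. So the random vector $(\xi_\varphi)$ converges in law, say to $\Xi$.

Consider the coordinates
$$c_{k,d}=\Pr_{x,x'}[\,x\notin N^k(\{w_1,\dots,w_k\}),\ \operatorname{dist}(x,x')\le d\,].$$
For $k\ge d$, writing $\beta(x)=\nu_n(N^k(x))$, we have
$$\mathbb E\,c_{k,d}\le\int(1-\beta)^k\beta\,d\nu_n\le1/k.$$
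Hence some $\xi$ in the support of $\Xi$ has $\inf_kc_{k,d}=0$ for all $d$. Each neighbourhood of $\xi$ has positive probability for all large $n$. We can therefore fix roots in the $A_n$ whose vectors converge to $\xi$. Any marking defined from these roots by formulas of $\Phi$ is then convergent in the required sense.

The distance between two roots is eventually constant or tends to infinity. Keep the first root of each class of roots at bounded distance. For a kept root $w_a$, let $\lambda_{a,k}=\nu(N^k(w_a))$ and $\lambda_a=\lim_k\lambda_{a,k}$. Then $\sum\lambda_a\le1$. Let $I$ index the kept roots with $\lambda_a>0$.

At stage $k$, mark $G^a=N^k(w_a)$ for $a\in I$ with $a\le k$. Mark the union of their boundaries as $S$, and the rest as $R$. For large $n$, the $G^a$ and $R$ are disjoint and pairwise non-adjacent. For $k\ge d$,
$$\nu(N^d(S))\le\sum_{a\in I}(\lambda_a-\lambda_{a,k-d}),$$
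which tends to $0$ as $k\to\infty$. Diagonalization therefore gives a clustering with $\nu(G^a)=\lambda_a$ and $\nu(R)=1-\sum\lambda_a$. Each $G^a$ is globular, since it eventually contains $N^d(w_a)$ for each $d$.

For fixed $k$ and $b$, the ball $N^k(w_b)$ has mass $0$ or eventually lies in some $G^a$. Hence
$$\limsup_n\Pr[x\in R_n,\ \operatorname{dist}(x,x')\le d]\le\inf_kc_{k,d}=0\quad\text{for all }d.$$
By (1), a ball of radius $d$ and measure at least $\varepsilon$ centred in $R_n$ lies in $R_n$ for large $n$. It would contribute at least $\varepsilon^2$ to this probability for distance $2d$. So $R$ is residual. ∎

Interweaving clusters have equal mass, so the interweaving classes of the $G^a$ are finite. Let $U_i$ be their unions.

**Lemma 5.** *The clusters $R$ and $U_i$ are universal, and are unique up to $\approx$ and renumbering. The statistic $s(R)$ depends only on the limit of $\mathsf A$. Every universal cluster $X$ is equivalent to $(X\cap R)\cup\bigcup_{i\in J}U_i$ for some $J$.*

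*Proof.* Let $(G'^b),R'$ be a second such clustering. A globular cluster meets a residual one in mass $0$. Every subsequence has a further subsequence on which all $\nu_n(G_n^a\cap G_n'^b)$ converge. There, by (2) and because the masses sum to $1$, the relation $G^a\approx G'^b$ is a bijection. It preserves statistics, so $R\approx R'$ and the unions of the classes with any given statistic are equivalent. As the first subsequence was arbitrary, these equivalences hold on the whole sequence.

Apply Lemma 4 to a convergent conservative lift. The result is also such a clustering of $\mathsf A$. By uniqueness, $R$ and each $U_i$ are equivalent to finite unions of its members, so they are universal.

If two sequences have the same limit, apply Lemma 4 to their interleaving. Uniqueness shows that they have the same $s(R)$.

Finally, let $U_i$ be the union of $G^1,\dots,G^N$. By (2), $X\cap U_i\approx(\bigcup_{a\in J_n}G_n^a)_n$ for some sets $J_n$, whose size is eventually constant. If $0<|J_n|<N$, replace $J_n$ by a different set of the same size. This gives an inequivalent cluster with the same statistic, contradicting Lemma 2(c). So $X\cap U_i$ is negligible or equivalent to $U_i$. Since the masses sum to $1$, the last assertion follows. ∎

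## 4. Continuous clusterings and the proof of Theorem B

Let $T$ be the Stone space of the Boolean algebra of local formulas $\varphi(x)$, modulo equivalence in finite structures. It is compact and metrizable. We call its points *types* and identify formulas with clopen sets. The types of elements of finite structures are dense in $T$.

A cluster $X$ has a *type law* $\mu_X$, the Borel measure on $T$ with $\mu_X(\varphi)=\nu(X\cap\varphi(\mathsf A))$. If $X$ is residual, then $s_j(X)=0$ whenever $\varphi_j$ has at least two variables. In that case $\mu_X$ determines $s(X)$.

For a probability measure $\mu$ on $T$, let $L(\mu)$ assign the value $\mu(\varphi)$ to one-variable local formulas, and $0$ to strongly local formulas with more variables. Extend it to all local formulas by the Fact. It depends continuously on $\mu$.

**Lemma 6.** *Let $X^1,X^2,\dots\subseteq R$ be universal clusters. For a word $u$, put*
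$$Y^u=R\cap\bigcap_{u_j=1}X^j\setminus\bigcup_{u_j=0}X^j.$$
*There is a continuous clustering with $R^u\approx Y^u$ and $L_z=L(\mu_z)$, where*
$$m([u])=\nu(Y^u),\qquad \mu_z=\lim_k\mu_{Y^{z|k}}/m([z|k]).$$
*Marking all $G^a$, $R$ and $R^u$ preserves local convergence. It can be made FO-convergent if the marking of all $G^a$, $R$ and $X^j$ is FO-convergent.*

*Proof.* The $Y^u$ are universal by Lemma 2(a), and their masses define a measure $m$. For each $\varphi$, the ratios $\mu_{Y^{z|k}}(\varphi)/m([z|k])$ form a bounded martingale. So the weak limit $\mu_z$ exists almost everywhere.

At stage $k$, mark the $G^a$, $R$, the negligible sequence $S=\bigcup_{j\le k}\Gamma_1(X^j)$, and the sets $R^u=Y^u\setminus S$ for $|u|\le k$. The sets $R^u$ with $|u|=k$ are disjoint and pairwise non-adjacent.

If $m([u])>0$, then $A_n[R_n^u]$ converges to $L(\mu_{Y^u}/m([u]))$ by Lemma 1. Fix a metric for the product topology on vectors of pairings. Impose the condition that $A_n[R^u_n]$ is within $1/k$ of its limit, for all such $u$ of length $k$.

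Diagonalize, and take as pieces the sets $R_n^u$ with $|u|=k(n)$. The diagonal $S$ is negligible, which gives (C1) and $R^u\approx Y^u$. The imposed condition gives (C3).

The map $[u]\mapsto R^u$ defines an isometric Boolean homomorphism on the clopen sets, which are dense in the measure algebra of $m$. It extends to all Borel sets because $\mathcal U$ is complete. This is (C2). ∎

*Proof of Theorem B.* By Lemma 2(d), choose $X^1,X^2,\dots$ dense among the universal clusters inside $R$, and apply Lemma 6. The image of $B\mapsto R(B)$ is an isometric copy of a complete metric space, so it is closed. It contains every $X^j$, and hence every universal cluster inside $R$. Now apply the last assertion of Lemma 5. ∎

## 5. Components of the space of types

For a local formula $\varphi(x)$, let $\Diamond_d\varphi$ be the local formula $\exists y\,(\operatorname{dist}(x,y)\le d\wedge\varphi(y))$. For $p,q\in T$, write
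$$p\sim_dq\quad\text{if}\quad\Diamond_d\varphi\in p\ \text{ for all }\varphi\in q.$$
This relation is closed and reflexive. It is symmetric because $\varphi\wedge\Diamond_d\neg\Diamond_d\varphi$ is unsatisfiable. Also, $p\sim_dq\sim_er$ implies $p\sim_{d+e}r$. So ${\sim}=\bigcup_d{\sim_d}$ is an equivalence relation.

A set is *invariant* if it is a union of $\sim$-classes. A probability measure is *ergodic* if every invariant Borel set has measure $0$ or $1$.

For compact $K\subseteq T$, the set $K^{[d]}=\{p:p\sim_dq\text{ for some }q\in K\}$ is compact. For clopen $\varphi$,
$$\varphi^{[d]}=\Diamond_d\varphi.\tag{3}$$
The inclusion $\subseteq$ is the definition. For the converse, $\varphi^{[d]}$ is closed and contains the types in $\Diamond_d\varphi$ realized in finite structures, which are dense in $\Diamond_d\varphi$.

In the rest of this section, $\mu$ is an arbitrary Borel probability measure on $T$. Fix finite clopen partitions $\mathcal Q_1,\mathcal Q_2,\dots$ of $T$, each refining the previous one, with mesh tending to $0$.

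**Lemma 7.** *For every invariant Borel set $B$, every $d$ and every $\varepsilon>0$, there is a local formula $\varphi$ with $\mu(B\triangle\varphi)<\varepsilon$ and $\mu(\Diamond_d\varphi\wedge\Diamond_d\neg\varphi)<\varepsilon$.*

*Proof.* Choose compact sets $K\subseteq B$ and $K'\subseteq T\setminus B$ with $\mu(K\cup K')>1-\varepsilon$. By invariance, the compact sets $K^{[d]}$ and $K'^{[d]}$ are disjoint. Choose a clopen $\varphi$ containing the first and missing the second. By (3) and symmetry, $\Diamond_d\varphi$ misses $K'$ and $\Diamond_d\neg\varphi$ misses $K$. So both sets in the statement miss $K\cup K'$. ∎

Let $\mathcal I$ be the $\sigma$-algebra of invariant Borel sets.

**Lemma 8.** *There is a Markov kernel $M$ on $T$, reversible for $\mu$, such that $M(p,\cdot)$ is concentrated on the class of $p$ for every $p$, and $M^jg\to\mathbb E_\mu[g\mid\mathcal I]$ in $L^2(\mu)$ for all $g\in L^2(\mu)$.*

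*Proof.* Let $\Pi$ be the set of symmetric measures on $T\times T$ that are concentrated on $\sim$ and have marginals at most $\mu$.

*Claim. If a Borel set $B$ satisfies $\pi(B\times B^c)=0$ for all $\pi\in\Pi$, then $B$ agrees almost everywhere with an invariant Borel set.*

Fix $d$. Form a bipartite graph on two copies of $\mathcal Q_j$, joining $Q$ to $Q'$ if $Q\times Q'$ meets $\sim_d$. Give capacity $\mu(Q\cap B)$ to a left vertex $Q$, and $\mu(Q'\setminus B)$ to a right vertex $Q'$. A maximum fractional matching $(a_{QQ'})$ defines the measure
$$\tau_j=\sum_{a_{QQ'}>0} a_{QQ'}\ \mu(\cdot\mid Q\cap B)\otimes\mu(\cdot\mid Q'\setminus B).$$
Its marginals are at most $\mu|_B$ and $\mu|_{B^c}$. Any weak limit point $\tau$ obeys the same bounds and is supported on the closed set $\sim_d$. The sum of $\tau$ and its reflection lies in $\Pi$ and gives mass $\tau(T\times T)$ to $B\times B^c$. So $\tau=0$, and the values of the matchings tend to $0$.

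By max-flow min-cut, there are vertex covers with capacity tending to $0$. These give sets $W_j$ with $\mu(W_j)\to0$, each containing an end of every pair $p\sim_dq$ with $p\in B$ and $q\notin B$. Along a subsequence with $\sum\mu(W_j)<\infty$, the null set $\limsup W_j$ has the same property.

Let $O$ be the union of these null sets over $d$. Choose a $\sigma$-compact subset of $B\setminus O$ of measure $\mu(B)$. Its saturation under $\sim$ is $\sigma$-compact and invariant, and it misses $B^c\setminus O$. This proves the claim.

For each $\pi\in\Pi$, the condition $\pi(B\times B^c)>0$ defines an open subset of the separable measure algebra of $\mu$. By the Lindelöf property, countably many measures $\pi_1,\pi_2,\dots$ suffice in the claim. Let $\pi$ be $\sum_{i\ge1}2^{-i-1}\pi_i$ plus the measure on the diagonal that makes both marginals equal to $\mu$. Disintegrate $\pi$ to obtain $M$. Put $M(p,\cdot)=\delta_p$ on the null set where $M(p,\cdot)$ is not concentrated on the class of $p$.

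The operator $M$ is a self-adjoint contraction of $L^2(\mu)$. It is positive semidefinite, because the added diagonal measure has marginal at least $\mu/2$. So $M^j$ converges strongly to the projection onto its fixed space.

Invariant functions are fixed. Conversely, if $Mg=g$, then $\int|g(p)-g(q)|^2\,d\pi=0$. By the claim, the level sets of $g$ are then invariant up to null sets. ∎

Choose $B_1,B_2,\dots\in\mathcal I$ dense in $\mathcal I$ for the pseudometric $\mu(B\triangle B')$. Define $\zeta:T\to Z$ by $\zeta(p)=(1_{B_j}(p))_j$. Then $\zeta$ generates $\mathcal I$ modulo null sets. Let $(\mu_z)$ be the disintegration of $\mu$ over $\zeta$.

**Lemma 9.** *For $\zeta_*\mu$-almost every $z$, the measure $\mu_z$ is ergodic.*

*Proof.* The kernel $M$ preserves $\mu$ and the fibres of $\zeta$. By uniqueness of disintegration, $\mu_zM=\mu_z$ for almost all $z$. By Lemma 8, there is a sequence $j_i\to\infty$ such that $M^{j_i}1_\varphi(p)\to\mu_{\zeta(p)}(\varphi)$ for all clopen $\varphi$ and $\mu$-almost all $p$.

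Fix $z$ such that $\mu_z$ is stationary and concentrated on $\zeta^{-1}(z)$, and this convergence holds $\mu_z$-almost everywhere. Almost every $z$ qualifies. For any invariant Borel set $B$ we have $M1_B=1_B$ everywhere. Hence
$$\|1_B-\mu_z(\varphi)\|_{L^1(\mu_z)}=\lim_i\|M^{j_i}(1_B-1_\varphi)\|_{L^1(\mu_z)}\le\mu_z(B\triangle\varphi).$$
The right side can be made arbitrarily small, so $1_B$ is $\mu_z$-almost constant. ∎

The next lemma is the key to optimality.

**Lemma 10.** *There is a sequence $\mathsf H$ with limit $L(\mu)$ such that every connected component of $H_n$ has measure at most $1/n$, and every cluster $X$ of $\mathsf H$ has type law $f\mu$ with $f$ an $\mathcal I$-measurable function. In particular, $L(\mu)$ is irreducible if $\mu$ is ergodic.*

*Proof.* **Construction.** Let $p_1,p_2,\dots$ be the stationary Markov chain with kernel $M$ and marginal $\mu$. Let $d_i$ be the least $d$ with $p_i\sim_dp_{i+1}$. For given $n$, let $Q_i$ be the cell of $\mathcal Q_n$ containing $p_i$. Call
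$$\omega=(Q_1,\dots,Q_n;d_1,\dots,d_{n-1})$$
the *pattern* of the chain. There are countably many patterns.

Put $\psi_n=Q_n$ and $\psi_i=Q_i\wedge\Diamond_{d_i}\psi_{i+1}$. By downward induction, $\psi_i\in p_i$. So $\psi_1$ is satisfiable in a finite structure. Thus each pattern $\omega$ of positive probability is realized by a finite structure $C_\omega$ with elements $v_1,\dots,v_n$, not necessarily distinct, such that
$$C_\omega\models Q_i(v_i),\qquad\operatorname{dist}(v_i,v_{i+1})\le d_i.$$

Choose a finite set $\Omega_n$ of such patterns, of total probability at least $1-1/n$. Let $H_n$ be the disjoint union of $n$ copies of each $C_\omega$ with $\omega\in\Omega_n$. To define its measure $\nu_n$, sample $\omega$ conditioned on $\Omega_n$, then a uniform copy of $C_\omega$, and then the element $v_i$ for a uniform index $i$.

Components have measure at most $1/n$. Each clopen set is a union of cells of $\mathcal Q_n$ for large $n$, and each $p_i$ has law $\mu$. So $\mathsf H$ converges to $L(\mu)$.

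**Clusters.** Let $X$ be a cluster. Then $\mu_X=f\mu$ with $0\le f\le1$. Fix an integer $\ell$ and a locally constant function $h$ on $T$. For large $n$, the value of $h$ at the type of $v_i$ is $h(p_i)$.

Sample the conditioned chain and a copy as above, and take $I$ uniform in $\{1,\dots,n-\ell+1\}$. For $0\le j<\ell$, the law of $v_{I+j}$ is within $\ell/n$ of $\nu_n$ in total variation. Therefore
$$\int hf\,d\mu=\lim_n\mathbb E\Big[\frac1\ell\sum_{j=0}^{\ell-1}1_{X_n}(v_{I+j})\,h(p_{I+j})\Big].$$

For any $D$, if these $\ell$ indicators are not all equal, then $d_I+\dots+d_{I+\ell-2}>D$ or $v_I\in\Gamma_D(X_n)$. Let $n\to\infty$ and then $D\to\infty$. The probability of the first event tends to $0$ by stationarity, and that of the second because $X$ is a cut. So the indicators are all equal with probability $1-o(1)$, and
$$\Big|\int hf\,d\mu\Big|\le\mathbb E\Big|\frac1\ell\sum_{j=1}^\ell h(p_j)\Big|.\tag{4}$$

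Both sides of (4) are continuous in $h\in L^1(\mu)$. So (4) also holds for $h=f-\mathbb E[f\mid\mathcal I]$. For this $h$, the left side is $\|h\|_2^2$. The square of the right side is at most
$$\ell^{-2}\sum_{i,j\le\ell}\int h\,M^{|i-j|}h\,d\mu,$$
which tends to $0$ as $\ell\to\infty$, by Lemma 8. Hence $h=0$.

If $\mu$ is ergodic, then $f$ is constant. By Lemma 1, every cluster of positive mass then induces a sequence with limit $L(\mu)$. ∎

## 6. Proof of Theorem A

Let $\mathsf A$ have limit $L$, and take the clustering of Lemma 4. By Lemma 5, $\rho=\nu(R)$ and $\mu_R$ depend only on $L$. If $\rho=0$, take $m=0$ and empty pieces; Lemmas 4 and 5 give all the assertions.

Assume $\rho>0$, and apply Section 5 to $\mu=\mu_R/\rho$. Put
$$m=\rho\,\zeta_*\mu,\qquad L_z=L(\mu_z).$$
These data are chosen from $L$ alone. Outside a null set, the $L_z$ are irreducible by Lemmas 9 and 10. They are distinct because $\mu_z(\zeta^{-1}(z))=1$.

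**Parts 1 and 2.** Let $\theta_{j,k}$ be the formula given by Lemma 7 for $B_j$, with $d=k$ and $\varepsilon=1/k$. At stage $k$, add to the clustering the marks $X^j=R\cap\theta_{j,k}(\mathsf A)$ for all $j$. They are locally definable in the clustering, so they preserve local convergence, and FO-convergence when it holds. Moreover,
$$\Gamma_d(X^j)\subseteq\Gamma_d(R)\cup\big(R\cap(\Diamond_d\theta_{j,k}\wedge\Diamond_d\neg\theta_{j,k})(\mathsf A)\big),$$
and the right side has mass at most $1/k$ when $d\le k$.

Diagonalization gives cuts $X^j\subseteq R$ such that
$$\nu\big(X^j\triangle(R\cap\varphi(\mathsf A))\big)=\mu_R(B_j\triangle\varphi)\quad\text{for every local }\varphi(x).\tag{5}$$
The right side can be made arbitrarily small, and $R\cap\varphi(\mathsf A)$ is robust. So each $X^j$ is universal by Lemma 2(b).

By (5), the cells $Y^u$ of Lemma 6 have type laws $\mu_R|_{\zeta^{-1}[u]}$. Hence the measure in that lemma is our $m$, and its martingale limits are the conditional measures $\mu_z$. Lemma 6 now proves parts 1 and 2.

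**Part 3.** Take $\mathsf H$ from Lemma 10. Let $A_n^*$ be the disjoint union of $H_n$, with weight $\rho$, and $A_n[A_n\setminus R_n]$, with weight $1-\rho$. Omit the second summand if $\rho=1$.

By Lemma 1 and the Fact, $\mathsf A^*$ has limit $L$. The $G^a$ together with $H=(H_n)$ form a clustering of $\mathsf A^*$ with residual cluster $H$. Apply the construction of part 1 to it.

By Lemma 10, each cluster inside $H$ has type law $(f\circ\zeta)\mu_R$ for some Borel $f:Z\to[0,1]$. Call $f$ its *density*. This proves the mixture formula. By continuity, $R(B)$ has density $1_B$.

Suppose $Y\subseteq H$ is a cluster with density $g$. Then $Y\cap R^u$ is a cluster with density $g1_{[u]}$. Indeed, its density vanishes off $[u]$, and that of $Y\setminus R^u$ vanishes on $[u]$. Apply Lemma 3 to each $Y\cap R^u$ with $|u|=k$, using the fragmentation into connected components. This gives a cluster inside $Y$ with density $gw$, for any locally constant $w:Z\to[0,1]$. By diagonalization, the same holds for every Borel $w:Z\to[0,1]$.

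Now let $X\subseteq H$ be universal, with density $f$. By the previous paragraph, there are clusters $Y\subseteq X$ and $Y'\subseteq H\setminus X$, both with density $f(1-f)$. The cluster $(X\setminus Y)\cup Y'$ has the same statistic as $X$. By Lemma 2(c) it is equivalent to $X$, so $f(1-f)=0$ almost everywhere.

Thus $f=1_B$ for some Borel set $B$, and Lemma 2(c) gives $X\approx R(B)$. Completeness follows from Lemma 5. ∎

## 7. Proof of Theorem C

A cluster of positive mass is expanding if and only if it satisfies (2). Indeed, if a cut splits it along a subsequence, the intersection is a cluster along a further subsequence. Conversely, a cluster of a subsequence extends by empty sets to a cut.

For each monomial $F$ of degree at least two, the set function $P\mapsto F(s(P))$ is monotone, superadditive on disjoint sets, and at most $\nu(P)^2$. The following are immediate from the definitions.

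- Every fragmentation has $\liminf F(\mathcal P_n)\ge e_-^F$ and $\limsup F(\mathcal P_n)\ge e_+^F$.
- Passing to a subsequence cannot decrease $e_-^F$ or increase $e_+^F$.
- Some subsequence has a fragmentation with $F(\mathcal P_n)\to e_-^F$. If $e_-^F=e_+^F$, the whole sequence has one: take minimizers for $d=d(n)$ tending to infinity slowly.

**Step 1: a lower bound.** For disjoint expanding clusters $E^a$,
$$e_-^F\ge\sum_aF(s(E^a)).\tag{6}$$

To see this, take any fragmentation of a subsequence. For each $a$, some part contains all but $o(1)$ of the measure of $E_n^a$. Otherwise a single part, or a greedily chosen union of parts, would violate (2). Monotonicity and superadditivity give $\liminf F(\mathcal P_n)\ge\sum_{a\le k}F(s(E^a))$ for every $k$, and (6) follows.

**Step 2: profiles.** Say that a fragmentation has *profile* $(t^a)_{a\ge1}$ if its parts, padded with empty sets, can be enumerated as $P_n^1,P_n^2,\dots$ so that
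$$\sup_a\|s(P_n^a)-t^a\|\to0.$$
Listing the parts by decreasing measure gives $\nu_n(P_n^a)\le1/a$. By compactness, every subsequence therefore has a further subsequence with a profile sorted by mass.

Suppose $\mathcal P$ has profile $(t^a)$. Then each $P^a$ is a cluster, and $\sum_at_1^a\le1$. Also
$$F(\mathcal P_n)\to\sum_aF(t^a),$$
because the parts with $a>k$ contribute at most $\sup_{a>k}\nu_n(P_n^a)$.

At stage $k$, mark $E^a=P^a\setminus\Gamma_1(\mathcal P)$ for those $a\le k$ with $t^a\ne0$. Mark the rest of $A_n\setminus\Gamma_1(\mathcal P_n)$ as $D$. The sequence $\Gamma_1(\mathcal P)$ is negligible, so diagonalization gives a clustering into clusters $E^a\approx P^a$ and a cluster $D$. The latter meets every part in measure $o(1)$, uniformly. By Lemma 3, $D$ is a nebula.

**Step 3: sufficiency.** Assume $e_-^F=e_+^F=e^F$ for all $F$. Every subsequence then has the same values. Choose a fragmentation with $F_0(\mathcal P_n)\to e^{F_0}$, where $F_0=s_1^2$.

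Consider a subsequence on which $\mathcal P$ has a profile $(t^a)$. Each $P^a$ with $t^a\ne0$ is expanding there. Otherwise, along a further subsequence, a cut splits it into two sets of measure at least some $\varepsilon>0$. Splitting this part gives a fragmentation with $F_0$ lowered by at least $2\varepsilon^2$, which is impossible.

By (6) and the first listed property,
$$\sum_aF(t^a)=e^F\quad\text{for all }F.\tag{7}$$
These numbers include all moments of the finite measure $\sum_a(t_1^a)^2\delta_{t^a}$ on $[0,1]^{\mathbb N}$. By the Stone–Weierstrass theorem, they determine the non-zero $t^a$ with their multiplicities. So all sorted subsequential profiles of $\mathcal P$ agree up to a permutation.

Fix one such profile. For each $n$, enumerate the parts so as to minimize $\sup_a\|s(P_n^a)-t^a\|$ to within $1/n$. This quantity tends to $0$, since every subsequence has a further subsequence on which it does. Thus $\mathcal P$ has a profile on the whole sequence, and its parts of positive mass are expanding. Step 2 gives the required clustering, and it satisfies (7).

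**Step 4: necessity.** Let $(E^a),D$ be a clustering into expanding clusters and a nebula. By (6), it suffices to prove $e_+^F\le\sum_aF(s(E^a))$.

Suppose not. Then, for some $d$ and $\varepsilon>0$, a subsequence has $e_d^F(A_n)\ge\sum_aF(s(E^a))+\varepsilon$. Pass to a further subsequence on which $e_{d'}^{F'}(A_n)$ converges for all $d'$ and $F'$. Step 3 applies to it and gives disjoint expanding clusters $E'^b$ with
$$\sum_bF(s(E'^b))\ge\sum_aF(s(E^a))+\varepsilon.$$

Pass to a further subsequence on which the masses of all $E'^b\cap E^a$ and $E'^b\cap D$ exist. The masses of the $E^a$ and $D$ sum to $1$. So, by (2), each $E'^b$ lies in one of these clusters up to a negligible sequence. It cannot lie in the nebula $D$. Hence it is equivalent to some $E^a$, again by (2), and distinct $b$ give distinct $a$. This contradicts the displayed inequality.

**Step 5: comparison with local-global convergence.** Let $\mathsf A$ be local-global convergent, and fix $F$ and $\varepsilon>0$. Take a fragmentation of a subsequence with $F(\mathcal P_n)\to e_-^F$.

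Merge the parts of measure less than $\varepsilon$ into groups of measure less than $2\varepsilon$, all but at most one of measure at least $\varepsilon$. This leaves at most $1+1/\varepsilon$ parts and raises $F(\mathcal P_n)$ by at most $2\varepsilon$. Mark the parts, pass to a convergent subsequence, and extend it to a convergent lift of all of $\mathsf A$.

Partition each $A_n$ according to the set of marks on each element. For these partitions $\mathcal P'_n$, both $\nu_n(\Gamma_d(\mathcal P'_n))$ and $F(\mathcal P'_n)$ are polynomials in local Stone pairings of the lift. So $\mathcal P'$ is a fragmentation of the whole sequence, with $\lim F(\mathcal P'_n)\le e_-^F+2\varepsilon$. Hence $e_+^F=e_-^F$.

For strictness, interleave the two sequences of stars in Section 1.4. The partition into stars shows that $e_-^F=e_+^F=0$ for all $F$. But the marking of the mostly red stars of $\mathsf A'$ has no convergent extension, because every cluster of $\mathsf A$ is asymptotically half red. So the interleaved sequence is not local-global convergent. ∎

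## References

[CK] D. Christofides and D. Král', *First order convergence and roots*, arXiv:1403.3049.

[EL] G. Elek and G. Lippner, *An analogue of the Szemerédi Regularity Lemma for bounded degree graphs*, arXiv:0809.2879.

[LM] A. Louveau and G. Mokobodzki, *On measures ergodic with respect to an analytic equivalence relation*, Trans. Amer. Math. Soc. 349 (1997), 4815–4823.

[Lo] L. Lovász, *Large Networks and Graph Limits*, AMS Colloquium Publications 60, 2012.

[NO17] J. Nešetřil and P. Ossona de Mendez, *Cluster analysis of local convergent sequences of structures*, Random Structures & Algorithms 51 (2017); arXiv:1510.07788. Numbering follows the arXiv version.

[NO19] J. Nešetřil and P. Ossona de Mendez, *Local-global convergence, an analytic and structural approach*, Comment. Math. Univ. Carolin. 60 (2019), 97–129; arXiv:1805.02051.
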